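\documentclass[pre,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Universal tails, random exponents and oscillations in heterogeneous multilayer hypergraphs with preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study multilayer hypergraphs that grow by linear preferential attachment with finitely many types of nodes. Di Lauro and Ferretti predicted a power law with the same exponent in all layers and orders, assuming that the rescaled normalisations of the attachment rule converge. We determine all limit points of the degree distribution rigorously and without this assumption. For irreducible connectivity, the tails in all layers and orders always agree up to constant factors. When the normalisations converge, we prove the predicted power law and find its prefactor. For positive connectivity and two types they converge almost surely, but the exponents can be random. With three types and two layers they can oscillate forever with probability one, and the exponents then differ from those given by the unique solution of the consistency equations. With enough types, two layers can approximate any smooth flow on a closed manifold.
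\end{abstract}

\maketitle

\section{Introduction}

Linear preferential attachment produces power-law degree distributions \cite{BA}. When nodes carry a fitness or other features, each class of nodes has its own exponent, which is computed self-consistently \cite{BB,Features}. Links can also be of several kinds, and growing multiplex networks develop strong correlations between the degrees of a node in different layers \cite{Nicosia,KimGoh,Momeni}.

Di Lauro and Ferretti \cite{DF} combined node types, layers and hyperlinks in one model. They used the continuum approximation and the ansatz that each normalisation in the attachment rule grows as $Ct+o(t)$. They obtained matrix consistency equations for the constants $C$, and predicted a degree exponent that depends on the type of node but not on the layer or order.

For a single layer and finitely many types, the ansatz is a theorem. Jordan \cite{Jordan} proved it with a convex Lyapunov function, and the single-layer theory now includes local limits and PageRank \cite{ABBP,BHHL}, as well as some sublinear rules \cite{BBC}. Joint degree distributions are known rigorously in particular models with several kinds of links \cite{Rosengren,BR,WR}. In particular, Wang and Resnick \cite{WR} described them by multitype branching processes, as we do below. Random limits and cycles are known when the type of a new node depends on the types of its neighbours \cite{AMR,HJ}. In those models the underlying graph is an ordinary Barab\'asi-Albert graph, so its degree distribution is unaffected.

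Here we analyse the model of Ref.~\cite{DF} with neither the continuum approximation nor the ansatz. We replace the consistency equations by a flow in logarithmic time, whose equilibria are their solutions, and we express the degree distribution in terms of its orbits (Result 1). The universality of the tail holds along every orbit, and the predicted power law holds at every equilibrium (Result 2). We then test the ansatz itself. For positive connectivity it holds with two types, although the limit can be random (Results 3 and 4). It can fail almost surely with three types, and the predicted exponents then fail with it (Result 5). Finally, we show that the flow can be essentially arbitrary (Result 6). All our examples are ordinary networks with two layers, independent node types and strictly positive linear attachment rules.

\section{The model}

\paragraph*{Notation:} Greek letters $\alpha,\beta,\gamma$ denote types of nodes. We call a pair (order, layer) a \emph{slot}, and denote slots by $a,b$. The order of slot $a$ is $\Omega_a\geq2$. There are finitely many types and slots. Node $i$ has type $\tau(i)$ and a vector $\bk_i$ of hyperdegrees, one for each slot. We write $|\cdot|$ for the $\ell^1$ norm, $\mathbf{e}_a$ for the basis vectors, and $f\asymp g$ when $f/g$ lies between two positive constants. Positive constants $c,c_n$ may change from line to line.

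\paragraph*{Growth:} the time $t$ counts the nodes. Starting from a finite seed, the following step is repeated:
\begin{itemize}
\item a node of type $\alpha$ is added with probability $p_\alpha$, together with $m_{\alpha,a}$ hyperlinks in each slot $a$;
\item the other $\Omega_a-1$ members of each new hyperlink are drawn independently, node $i$ being drawn with probability
\beq
\frac{\sigma_{\tau(i);\alpha,a}\cdot\bk_i}{\sum_j\sigma_{\tau(j);\alpha,a}\cdot\bk_j}.\label{eq:rule}
\eeq
\end{itemize}
Repeated draws count with multiplicity. The vectors $\sigma_{\beta;\alpha,a}$ have entries $\sigma_{\beta;\alpha,a;b}\geq0$. They absorb the weight that distinguishes link-based from neighbour-based attachment in Ref.~\cite{DF}. We set $r_{\alpha,a}=p_\alpha m_{\alpha,a}(\Omega_a-1)$.

\paragraph*{Assumptions:} we assume that
\begin{itemize}
\item[(i)] $p_\alpha>0$ and $\bmm_\alpha\neq0$ for every type, and $\sum_\alpha r_{\alpha,a}>0$ for every slot;
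\item[(ii)] $\sum_\beta\sigma_{\beta;\alpha,a}\cdot\bmm_\beta>0$ for all $\alpha,a$, and the denominators in (\ref{eq:rule}) are positive in the seed;
\item[(iii)] for each $\beta$, the matrix with $(a,b)$ entry $\sum_\alpha r_{\alpha,a}\sigma_{\beta;\alpha,a;b}$ is irreducible.
\end{itemize}
We call the connectivity \emph{positive} if all entries of $\sigma$ are positive. In that case (ii) and (iii) follow from (i) for any seed with at least one hyperlink.

\paragraph*{Stochastic approximation:} we will meet bounded recursions of the form
\beq
Y(t+1)-Y(t)=\eta_t\left[F(Y(t))+\xi_{t+1}+o(1)\right].\label{eq:SA}
\eeq
Here $F$ is smooth, the gain $\eta_t\asymp1/t$ is known at time $t$, and the $\xi_t$ are bounded martingale differences. We call (\ref{eq:SA}) \emph{exact} if $\eta_t=1/(t+1)$ and the $o(1)$ term is absent. We use three known facts.

(S1) Almost surely, the set of limit points of $Y$ is compact, connected and invariant under the flow of $F$, in both directions of time. It is also internally chain transitive, meaning that the flow restricted to it has no proper attractor \cite{Benaim}.

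(S2) Let the recursion be exact, and consider an equilibrium at which the Jacobian has an eigenvalue with positive real part. Suppose that near it the conditional mean of $(\xi_{t+1}\cdot\theta)^+$ is bounded below by a positive constant, uniformly in the unit vector $\theta$. Then $Y$ converges to this equilibrium with probability zero \cite{Pemantle}.

(S3) Call a point \emph{attainable} if each of its neighbourhoods is visited with positive probability at arbitrarily late times. If the recursion is exact and the basin of an attractor contains an attainable point, then $Y$ converges to the attractor with positive probability (Theorem 7.3 of Ref.~\cite{Benaim}).

\section{Degree distribution}

\subsection{Evolution of the total hyperdegrees}

Let $X_\beta(t)=t^{-1}\sum_{\tau(i)=\beta}\bk_i(t)$. For a state $x=(x_\beta)$, define the normalisations and the quality matrices
\begin{align}
C_{\alpha,a}(x)&=\sum_\beta\sigma_{\beta;\alpha,a}\cdot x_\beta,\\
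[Q_\beta(x)]_{ab}&=\sum_\alpha\frac{r_{\alpha,a}\,\sigma_{\beta;\alpha,a;b}}{C_{\alpha,a}(x)}.\label{eq:Q}
\end{align}
The ansatz of Ref.~\cite{DF} is that every $C_{\alpha,a}(X(t))$ converges.

The increment of $tX_\beta(t)$ is bounded, and its conditional mean is $p_\beta\bmm_\beta+Q_\beta(X)X_\beta$. Hence $X$ obeys an exact recursion, whose flow in the time $s=\log t$ is
\beq
\frac{dx_\beta}{ds}=p_\beta\bmm_\beta+Q_\beta(x)x_\beta-x_\beta.\label{eq:flow}
\eeq
Let $D$ be the compact convex set of states such that
\beq
x_\beta\geq p_\beta\bmm_\beta,\qquad\sum_\beta(x_{\beta,a}-p_\beta m_{\beta,a})=\sum_\alpha r_{\alpha,a}.
\eeq
By the law of large numbers for the types, $X(t)$ approaches $D$ almost surely. By (ii), the field (\ref{eq:flow}) is smooth near $D$. Therefore (S1) applies, and every point of the limit set $L$ of $X$ lies on an orbit $x(s)$ that stays in $L\subset D$ for all $s\in\mathbb{R}$.

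For positive connectivity, every point of $D$ is attainable. Indeed, once all types are present, every finite sequence of types for the new nodes and their targets has positive probability, and the frequencies in such a sequence can be chosen freely.

\subsection{Evolution of a node}

Fix an orbit $x(s)\in D$, $s\in\mathbb{R}$, and a type $\beta$, which we drop from the notation. Let $\Phi(s,s')$ be the propagator of $d\bk/ds=Q(x(s))\bk$.

Consider the Markov process $Z(s)$ that starts from $\bmm$ at time $-v$ and jumps from $\bk$ to $\bk+\mathbf{e}_a$ at rate $[Q(x(s))\bk]_a$. It is a branching process, in which each unit in slot $b$ creates units in slot $a$ at rate $Q_{ab}$. We denote its value at time $0$ by $Z_v$, so that $\E Z_v=\Phi(0,-v)\bmm$. The next subsection shows that $Z_v$ describes a node of logarithmic age $v$.

\paragraph*{Mean growth:} on $D$, the nonzero entries of $Q$ are bounded above and below. By (iii), all entries of $\Phi(s+1,s)$ are therefore $\asymp1$. Define
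\beq
M(v)=\one^T\Phi(0,-v)\one.
\eeq
Splitting off one unit of time at each end of $[-v,0]$ gives
\beq
\Phi(0,-v)_{ab}\asymp M(v),\qquad v\geq2.\label{eq:entries}
\eeq
Moreover $M'(v)=\one^T\Phi(0,-v)Q(x(-v))\one$, so
\beq
0<\lambda_-\leq M'(v)/M(v)\leq\lambda_+,\label{eq:rates}
\eeq
where $\lambda_\pm$ bound the row sums of $Q$ on $D$.

\paragraph*{Moments:} all moments of $Z$ are finite, by comparison with a Yule process. For $s\leq0$ let $\ell(s)=\Phi(0,s)^T\one$, so that $\ell_a(s)\asymp M(-s)$. The process $S(s)=\ell(s)\cdot Z(s)$ is a martingale with $S(0)=|Z_v|$. It satisfies $S\asymp M(-s)|Z|$ and $\ell_a\leq cS$. For integers $n\geq2$,
\begin{align}
\frac{d\,\E S^n}{ds}&=\E\sum_a(QZ)_a\left[(S+\ell_a)^n-S^n-n\ell_aS^{n-1}\right]\nonumber\\
&\leq c_nM(-s)^2\,\E\left[|Z|S^{n-2}\right]\nonumber\\
&\leq c_nM(-s)\,\E S^{n-1}.
\end{align}
We have $S(-v)\leq cM(v)$, and $\int_{-v}^0M(-s)ds\leq M(v)/\lambda_-$ by (\ref{eq:rates}). Induction on $n$ gives $\E S(s)^n\leq c_nM(v)^n$ on $[-v,0]$. In particular,
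\beq
\E|Z_v|^n\leq c_nM(v)^n.\label{eq:moments}
\eeq

\paragraph*{Direction:} the images of the non-negative orthant under $\Phi(0,-R)$ decrease with $R$. Each factor $\Phi(s+1,s)$ contracts Hilbert's projective metric by a uniform factor \cite{Birkhoff}. These cones therefore shrink to a ray, spanned by a positive vector $\chi$ with $|\chi|=1$.

Given $\epsilon>0$, fix $R$ such that all unit vectors of the cone are within $\epsilon/2$ of $\chi$. If $v\leq R$, then $\Prob(|Z_v|\geq K)=O(K^{-n})$ for every $n$. If $v>R$, condition on $Z(-R)$ and let $j=|Z(-R)|$. Then $Z_v$ is a sum of $j$ independent vectors, whose moments are bounded in terms of $R$. Its conditional mean lies in the cone and has norm at least $j$.

If $j\leq\sqrt K$, Markov's inequality bounds the probability of $|Z_v|\geq K$ by $c_n(j/K)^n\leq c_nK^{-n/2}$. If $j>\sqrt K$, the Marcinkiewicz-Zygmund inequality bounds the probability of a deviation from the mean larger than $\epsilon j/4$ by $c_nj^{-n/2}\leq c_nK^{-n/4}$. A smaller deviation changes the direction by at most $\epsilon/2$. Hence, for every $\epsilon$ and $n$,
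\beq
\sup_v\Prob\left(|Z_v|\geq K,\ \left|\frac{Z_v}{|Z_v|}-\chi\right|>\epsilon\right)=O(K^{-n}).\label{eq:direction}
\eeq

\subsection{Limit laws and consistency equations}

Let $t\nu_{\beta,\bk}(t)$ be the number of nodes of type $\beta$ with hyperdegree vector $\bk$, and consider $|\bk|\leq K$ for a fixed $K$. In one step, such a node is drawn exactly once, in slot $a$, with probability $[Q_\beta(X)\bk]_a/t+O(t^{-2})$. It is drawn more than once with probability $O(t^{-2})$. So $X$ and these finitely many densities jointly obey a recursion (\ref{eq:SA}). Its flow consists of (\ref{eq:flow}) and
\begin{align}
\frac{d\nu_{\beta,\bk}}{ds}={}&p_\beta\delta_{\bk,\bmm_\beta}-(1+|Q_\beta\bk|)\nu_{\beta,\bk}\nonumber\\
&+\sum_{a:k_a>0}[Q_\beta(\bk-\mathbf{e}_a)]_a\,\nu_{\beta,\bk-\mathbf{e}_a}.\label{eq:master}
\end{align}
By (S1), each joint limit point lies on an orbit that is bounded for all $s\in\mathbb{R}$.

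Given $x(s)$, the system (\ref{eq:master}) is triangular in $|\bk|$, with damping rates at least $1$. By induction on $|\bk|$, it has at most one bounded solution on $\mathbb{R}$. The forward equation of $Z$ shows that one such solution is $p_\beta$ times the law of $Z(s)$, averaged over birth times $s'<s$ with density $e^{s'-s}$. Thus $\nu_{\beta,\bk}=p_\beta\pi^x_\beta(\bk)$ at the limit point, where $x=x(0)$ and
\beq
\pi^x_\beta(\bk)=\int_0^\infty e^{-v}\,\Prob(Z_v=\bk)\,dv.\label{eq:law}
\eeq
Since $K$ is arbitrary and $\pi_\beta^x$ is a probability distribution, the convergence holds in total variation.

Variation of constants in (\ref{eq:flow}) gives, for any $R>0$,
\begin{align}
x_\beta={}&e^{-R}\Phi(0,-R)x_\beta(-R)\nonumber\\
&+p_\beta\int_0^Re^{-v}\Phi(0,-v)\bmm_\beta\,dv.
\end{align}
Both terms are non-negative, so $e^{-v}M(v)$ is integrable by (\ref{eq:entries}). The first term then vanishes along some sequence $R\to\infty$, and
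\beq
x_\beta=p_\beta\sum_\bk\bk\,\pi^x_\beta(\bk).\label{eq:mean}
\eeq
In particular, different points of $L$ have different laws. If the ansatz holds, the matrices $Q_\beta$ are constant on $L$, and (\ref{eq:mean}) shows that $L$ is a single point. By invariance, this point is an equilibrium.

The map $x\mapsto(p_\beta\bmm_\beta+Q_\beta(x)x_\beta)_\beta$ sends $D$ continuously into itself, so equilibria exist by Brouwer's theorem. Let $q_\beta$ be the leading eigenvalue of $Q_\beta$ at an equilibrium. Multiplying $(1-Q_\beta)x_\beta=p_\beta\bmm_\beta$ by the positive left eigenvector shows that $q_\beta<1$. Therefore
\beq
C_{\alpha,a}=\sum_\beta p_\beta\,\sigma_{\beta;\alpha,a}\cdot(1-Q_\beta)^{-1}\bmm_\beta.\label{eq:consistency}
\eeq
Together with (\ref{eq:Q}), these are the consistency equations of Ref.~\cite{DF}. By a \emph{solution} we mean a positive one with all $q_\beta<1$. Conversely, each solution gives the equilibrium $x_\beta=p_\beta(1-Q_\beta)^{-1}\bmm_\beta$. We have proved the following.

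\result{1}{Assume (i)--(iii). The consistency equations have a solution. Almost surely, along every sequence of times with $X(t)\to x$, the empirical law of the hyperdegree vectors of type $\beta$ converges in total variation to $\pi^x_\beta$. Up to null events, the following are equivalent: the ansatz holds; these laws converge for all types; $X(t)$ converges to an equilibrium.}

\subsection{Multilayer tails}

\paragraph*{Arbitrary orbits:} for large $K$, define the age $v_K$ by $M(v_K)=K$. Choose $n$ with $n\lambda_->1$. Markov's inequality, (\ref{eq:rates}) and (\ref{eq:moments}) give
\begin{align}
\pi_\beta^x(|\bk|\geq K)&\leq e^{-v_K}+c_n\int_0^{v_K}e^{-v-n\lambda_-(v_K-v)}dv\nonumber\\
&\leq ce^{-v_K}.
\end{align}
For the lower bound, (\ref{eq:entries}) and (\ref{eq:rates}) provide a constant $v_*$ such that $\E Z_{v,a}\geq2K$ for all $v\geq v_K+v_*$ and all $a$. For these ages, the Paley-Zygmund inequality gives
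\beq
\Prob(Z_{v,a}\geq K)\geq\frac{(\E Z_{v,a})^2}{4\,\E Z_{v,a}^2}\geq c.
\eeq
Hence $\pi_\beta^x(k_a\geq K)\geq ce^{-v_K}$. This is at least $cK^{-1/\lambda_-}$, so the event in (\ref{eq:direction}) is negligible in comparison.

\paragraph*{Periodic orbits:} if $x(s)$ has period $T$, write the leading eigenvalue of the positive matrix $\Phi(T,0)$ as $e^{\bar q_\beta T}$. Then $M(v)\asymp e^{\bar q_\beta v}$, and so $e^{-v_K}\asymp K^{-1/\bar q_\beta}$.

\paragraph*{Equilibria:} now $Z$ is homogeneous in time, and $Q\chi=q\chi$ with $q=q_\beta$. The limit theorem for irreducible supercritical branching processes with finite variances (Chapter V of Ref.~\cite{AN}) gives $e^{-qv}Z_v\to W\chi$ in law, where $W\geq0$ and $\E W>0$. Shift $v$ by $q^{-1}\log K$ in (\ref{eq:law}). By (\ref{eq:moments}), the rescaled integrand is dominated by $e^{-v}\min(1,c_ne^{nqv})$. Therefore
\begin{align}
K^{1/q}\pi^x_\beta(k_a>K)&\to\int_{-\infty}^\infty e^{-v}\,\Prob(W\chi_ae^{qv}>1)\,dv\nonumber\\
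&=\chi_a^{1/q}\,\E W^{1/q}\in(0,\infty).
\end{align}
To pass to individual degrees, sum the stationary equation (\ref{eq:master}) over $k_a\leq K$, with $K\geq m_{\beta,a}$. The sums converge absolutely by (\ref{eq:mean}), and we find
\beq
\pi_\beta^x(k_a>K)=\sum_{\bk:k_a=K}(Q\bk)_a\,\pi^x_\beta(\bk).
\eeq
If $k_a=K$ and the direction of $\bk$ is within $\epsilon$ of $\chi$, then $(Q\bk)_a=(q+O(\epsilon))K$. By (\ref{eq:direction}), the other vectors contribute less than any power of $K$, both to this sum and to $\pi^x_\beta(k_a=K)$. Hence $\pi_\beta^x(k_a>K)\sim qK\pi^x_\beta(k_a=K)$.

\result{2}{Assume (i)--(iii). Every limit law $\pi_\beta^x$ satisfies
\beq
\pi^x_\beta(k_a\geq K)\asymp e^{-v_K}\quad\text{for all slots }a,\label{eq:universal}
\eeq
where $v_K$ does not depend on the slot. Conditionally on $|\bk|\geq K$, the direction $\bk/|\bk|$ tends to $\chi$ in probability as $K\to\infty$. On a periodic orbit, all these tails are $\asymp K^{-1/\bar q_\beta}$. At an equilibrium,
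\beq
\pi^x_\beta(k_a=K)\sim\frac{\chi_a^{1/q_\beta}\,\E W^{1/q_\beta}}{q_\beta}\,K^{-1-1/q_\beta}.\label{eq:power}
\eeq}

Equation (\ref{eq:power}) is the prediction of Ref.~\cite{DF}, completed by its prefactor. Equation (\ref{eq:universal}) needs no convergence at all. It remains to find out which orbits the network actually follows.

\subsection{Connectivity of rank one}\label{sec:rank}

Our examples have the form
\beq
\sigma_{\beta;\alpha,a;b}=\phi_{\beta;\alpha,a}\,w_{\beta,b},\label{eq:rank}
\eeq
with positive factors. A node of type $\beta$ has the \emph{score} $w_\beta\cdot\bk$, and is drawn in proportion to its score times an \emph{affinity} $\phi$. The matrices $Q_\beta$ are positive and of rank one, so they satisfy all four genericity assumptions of Ref.~\cite{DF}.

In terms of the total scores $u_\beta=w_\beta\cdot x_\beta$, we have $Q_\beta=g_\beta w_\beta^T$, where
\beq
g_{\beta,a}(u)=\sum_\alpha\frac{r_{\alpha,a}\phi_{\beta;\alpha,a}}{\sum_\gamma\phi_{\gamma;\alpha,a}u_\gamma}.\label{eq:g}
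\eeq
The leading eigenvalue is $q_\beta(u)=w_\beta\cdot g_\beta(u)$, and its left eigenvector is $w_\beta$ at all times. Thus $\bar q_\beta$ is the time average of $q_\beta(u)$.

The variables $U_\beta=w_\beta\cdot X_\beta$ obey an exact recursion of their own, with flow
\beq
\frac{du}{ds}=h(u)-u,\qquad h_\beta(u)=B_\beta+q_\beta(u)u_\beta,\label{eq:score}
\eeq
where $B_\beta=p_\beta w_\beta\cdot\bmm_\beta$. At a fixed point, $q_\beta=1-B_\beta/u_\beta$.

The increments $\Delta$ of $tU(t)$ take finitely many values, with probabilities bounded below near any fixed point. Changing one draw in slot $a$ from type $\gamma$ to type $\beta$ changes $\Delta$ by $w_{\beta,a}\mathbf{e}_\beta-w_{\gamma,a}\mathbf{e}_\gamma$. These vectors span the hyperplane orthogonal to $(1/w_{\beta,a})_\beta$. The noise condition in (S2) therefore holds whenever the vectors $(w_{\beta,a})_\beta$ of two slots are not proportional.

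The map $h$ is homogeneous of degree zero. The direction $z=U/|U|$ has increments $(\Delta-|\Delta|z)/(t|U|+|\Delta|)$. It therefore obeys (\ref{eq:SA}) with gain $1/(t|U|)$ and field
\beq
G(z)=h(z)-|h(z)|z.
\eeq
This field is analytic on the simplex and points strictly inwards on its boundary.

Along (\ref{eq:score}), the change of time $d\tilde s=ds/|u|$ gives $dz/d\tilde s=G(z)$, and
\begin{align}
\frac{d|u|^{-1}}{d\tilde s}&=1-|h(z)|\,|u|^{-1},\\
\frac{dx_\beta}{ds}&=p_\beta\bmm_\beta+g_\beta(u)u_\beta-x_\beta.\label{eq:lift}
\end{align}
Given an orbit of $z$, these damped linear equations determine a unique bounded solution for $|u|^{-1}$, and then for $x$. So equilibria of $z$, $u$ and $x$ correspond one to one. Moreover, if the limit set of $z$ is a point or a periodic orbit, the same is true of $L$.

\subsection{A simple network example with random exponents}

Take two equally likely types and two layers of ordinary links. A new node of type $\alpha$ brings a single link, in layer $\alpha$. Its affinity is $2$ for its own type and $1$ for the other type. The weights are $w_1=(1,12)$ and $w_2=(12,1)$, so links received from the other type count twelve times. Then
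\beq
h_1(u)=\frac12+\frac{u_1}{2u_1+u_2}+\frac{6u_1}{u_1+2u_2},
\eeq
and $h_2$ is obtained by exchanging the indices. The ratio $\theta=u_1/u_2$ satisfies
\beq
u_2\frac{d\theta}{ds}=h_1-\theta h_2=-\frac{(2\theta-1)(\theta-1)(\theta-2)}{2(\theta+2)(2\theta+1)}.
\eeq
The consistency equations thus have exactly three solutions. Since $z$ is one-dimensional, (S1) implies convergence to one of them. The symmetric one is linearly unstable, so (S2) excludes it. At $\theta=2$ we find $u=(39/10,39/20)$ and $(q_1,q_2)=(34/39,29/39)$.

\result{3}{Start this model from a seed that is symmetric under the joint exchange of types and layers. The exponents in (\ref{eq:power}) for the two types are $(73/34,68/29)$ with probability $1/2$, and $(68/29,73/34)$ with probability $1/2$.}

\subsection{Special cases where the ansatz holds}

\paragraph*{Common weights:} suppose that (\ref{eq:rank}) holds with $w_{\beta,b}=w_b$ for all types. This includes the hypergraph fitness model of Ref.~\cite{DF} with finitely many positive fitness values. Jordan's argument \cite{Jordan} carries over. The function
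\begin{align}
V(u)={}&\sum_\beta(u_\beta-B_\beta\log u_\beta)\nonumber\\
&-\sum_{\alpha,a}r_{\alpha,a}w_a\log\sum_\gamma\phi_{\gamma;\alpha,a}u_\gamma
\end{align}
is strictly convex, and (\ref{eq:score}) reads $du_\beta/ds=-u_\beta\,\partial V/\partial u_\beta$. At a maximum of $V$ on the limit set we have $dV/ds=0$, by invariance. That point is thus the unique minimum of $V$, and the limit set contains nothing else.

\paragraph*{Hypergraphs with two types:} now take any positive connectivity, of any rank, with any number of slots. With one type, $D$ is a single point. With two types we use a theorem of Bena\"{\i}m and Faure (Section 4 of Ref.~\cite{BF}) on exact recursions in Euclidean space. Suppose that $F$ is Lipschitz and dissipative, and that its Jacobian is irreducible with non-negative off-diagonal entries. Suppose also that the noise covariance is a continuous, uniformly positive definite function of the state. Then the limit set is almost surely an arc of equilibria, ordered componentwise, and possibly a single point.

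The noise of $X$ is degenerate, so we first change variables. Let $y=X_1$, and let $p_1+\rho$ be the fraction of nodes of type $1$. Counting hyperlinks gives
\beq
X_2=\bar x+\rho\,\mathbf{d}-y+O(1/t),\label{eq:offset}
\eeq
where $\bar x_a=\Omega_a\sum_\alpha p_\alpha m_{\alpha,a}$ and $d_a=\Omega_a(m_{1,a}-m_{2,a})$. The last term comes from the seed. Without it, the flow is
\beq
\frac{dy}{ds}=H(y,\rho)-y,\qquad\frac{d\rho}{ds}=-\rho,
\eeq
with $H=p_1\bmm_1+Q_1y$. Increasing $y_b$ raises the weight of type $1$ in every draw and lowers that of type $2$. Hence $\partial H_a/\partial y_b\geq c$ for small $\rho$ and for $y$ near the box $p_1\bmm_1\leq y\leq\bar x-p_2\bmm_2$.

Replace the pair $(y_1,\rho)$ by $y^\pm=y_1\pm J\rho$, where $J$ is a large constant. Then $dy^\pm/ds=H_1-y^\pm$, and
\beq
\frac{\partial H_a}{\partial y^\pm}=\frac12\frac{\partial H_a}{\partial y_1}\pm\frac1{2J}\frac{\partial H_a}{\partial\rho}>0.
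\eeq
This holds on a box in the new coordinates that contains $D$ in its interior, because $\rho=O(1/J)$ on such a box.

Choose a smooth map from the whole space into this box, acting on each coordinate with a bounded positive derivative and equal to the identity near $D$. Define an auxiliary process with the same increments as the network, but with the probabilities evaluated at the image of the state under this map and without the last term of (\ref{eq:offset}). Its recursion is exact and its field is as required. Its increments have probabilities bounded below, and they affinely span the space: one draw changes one $y_a$ alone, and the type of the new node changes $\rho$. So the theorem applies to it.

Almost surely, the true process stays near $D$ after some time. While it does, its transition probabilities differ from the auxiliary ones by $O(1/t)$. The likelihood ratio, started at a fixed late time and stopped on leaving that neighbourhood, has second moment at most $\prod_t(1+O(t^{-2}))<\infty$. By absolute continuity, $L$ is almost surely an ordered arc of equilibria.

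It remains to exclude nontrivial arcs, which follows from analyticity as in Ref.~\cite{Jiang}. Let $\mathcal{E}$ be the compact set of non-isolated equilibria at which the positive matrix $\partial H/\partial y$ has leading eigenvalue $1$. A nontrivial ordered arc lies in $\mathcal{E}$, since its normalised chords accumulate on non-negative fixed vectors of this matrix. At a point of $\mathcal{E}$ the eigenvalue $1$ is simple. By the implicit function theorem, the nearby equilibria lie on an analytic curve with positive tangent. They accumulate on this curve, so they fill it, and the curve lies locally in $\mathcal{E}$. Then $\sum_ay_a$ has no maximum on $\mathcal{E}$, so $\mathcal{E}$ is empty.

\result{4}{The ansatz, and hence the power law (\ref{eq:power}), holds almost surely for every positive connectivity with at most two types, for any number of layers and orders. It also holds, with a deterministic limit, for any number of types with connectivity (\ref{eq:rank}) and common weights.}

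\subsection{More complex examples}

\subsubsection{A network with three types that never settles}

We now arrange for three types to inhibit each other cyclically, as in the competition model of May and Leonard \cite{ML}. There are two layers of ordinary links. We take $p_\alpha=1/3$, a small $\epsilon>0$, and
\beq
\begin{array}{c|ccc}
\beta&1&2&3\\ \hline
\bmm_\beta&(1,3600)&(43,44)&(1,1)\\
w_\beta&(\frac3{10},\epsilon)&(\epsilon,\frac3{800})&(\epsilon,\frac3{10})\\
\phi_{\beta;\alpha,1}\ (\text{all }\alpha)&1&\epsilon&4\\
\phi_{\beta;1,2}&4&1&\epsilon\\
\phi_{\beta;2,2}=\phi_{\beta;3,2}&\epsilon&4&1
\end{array}\label{eq:table}
\eeq

\paragraph*{The equilibrium:} at $\epsilon=0$ we have
\begin{align}
h_1&=\frac1{10}+\frac92\frac{u_1}{u_1+4u_3},\nonumber\\
h_2&=\frac{11}{200}+\frac92\frac{u_2}{u_2+4u_1}+\frac9{40}\frac{u_2}{u_3+4u_2},\\
h_3&=\frac1{10}+\frac92\frac{u_3}{u_3+4u_2},\nonumber
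\end{align}
and $(1,1,1)$ is a fixed point. It is the only positive one. Indeed, the equation $h_3/u_3=1$ makes $u_3$ a decreasing function of $u_2$, and $u_3+4u_2$ an increasing one. The equation $h_1/u_1=1$ then makes $u_1$ increasing in $u_2$. Consequently $h_2/u_2$ is strictly decreasing in $u_2$.

The Jacobian of $h$ at the fixed point is exactly
\beq
\begin{pmatrix}0.72&0&-0.72\\-0.72&0.729&-0.009\\0&-0.72&0.72\end{pmatrix},
\eeq
with characteristic polynomial $\mu(\mu^2-2.169\mu+1.56168)$. The quadratic factor has complex roots with real part $1.0845$. So the flow (\ref{eq:score}) has the radial eigenvalue $-1$ and a complex pair with real part $0.0845$.

For small $\epsilon$, the map $h$ takes values in a fixed compact subset of the open orthant, where it depends smoothly on $\epsilon$. By compactness and the implicit function theorem, it still has a unique fixed point $u^*$. Its direction $z^*$ is a repelling focus of the planar field $G$.

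\paragraph*{Convergence to a cycle:} if the limit set of $z$ contained $z^*$ and another point, it would have a proper attractor, since $z^*$ repels. By (S2), it equals $\{z^*\}$ with probability zero. Almost surely, then, it contains no equilibrium. In the plane, an internally chain transitive set without equilibria is a union of periodic orbits \cite{BH,Benaim}.

Suppose that it contains more than one. Being compact and connected, it then contains a periodic orbit on which others accumulate. The return map of any such orbit is analytic, hence the identity. So the interior $\mathcal{O}$ of the set of points on periodic orbits is nonempty.

The closure of $\mathcal{O}$ is invariant, and it avoids $z^*$ and the boundary of the simplex. By the Poincar\'e-Bendixson theorem, any point of this closure tends to a periodic orbit in the closure. Other periodic orbits accumulate on that orbit, so it lies in $\mathcal{O}$. As $\mathcal{O}$ is open and invariant, the original point lies in $\mathcal{O}$ too. Thus $\mathcal{O}$ is a nonempty proper subset of the simplex that is both open and closed, which is impossible.

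The limit set of $z$ is therefore a single periodic orbit. By Section~\ref{sec:rank}, so is $L$.

The oscillation is visible even if types are not observed. Outside the seed, the degree vectors $(1,1)$ and $(2,1)$ occur only in type $3$. If both their frequencies were constant on $L$, then (\ref{eq:master}) would force $g_{3,1}$ and $g_{3,2}$ to be constant. Then $q_3(u)$ would be constant, and so would the periodic solution $u_3$ of (\ref{eq:score}). Since $g_{3,1}=60/(u_1+\epsilon u_2+4u_3)$, the periodic orbit would lie on a line, which is impossible.

\paragraph*{The exponents:} let $\langle\cdot\rangle$ denote the average over a period, and let $q^*_\beta=1-B_\beta/u_\beta^*$ be the eigenvalues given by the consistency equations. Put $\kappa=\max_\gamma\langle u^*_\gamma/u_\gamma\rangle$, and let $\beta$ attain the maximum. Averaging $d\log u_\beta/ds$ in (\ref{eq:score}) gives
\beq
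\bar q_\beta=1-B_\beta\langle1/u_\beta\rangle=1-\kappa(1-q_\beta^*).\label{eq:average}
\eeq
For any positive vector $\phi$, the Cauchy-Schwarz inequality gives
\beq
\frac1{\phi\cdot u}\leq\frac1{(\phi\cdot u^*)^2}\sum_\gamma\phi_\gamma u^*_\gamma\,\frac{u_\gamma^*}{u_\gamma}.
\eeq
The inequality is strict on the orbit, where $u$ is never proportional to $u^*$. Averaging and using (\ref{eq:g}), we obtain $\bar q_\beta<\kappa q_\beta^*$. Comparison with (\ref{eq:average}) gives $\kappa>1$, and then $\bar q_\beta<q^*_\beta$.

\result{5}{For all sufficiently small $\epsilon>0$, the consistency equations of the model (\ref{eq:table}) have exactly one solution. Nevertheless, with probability one, $L$ is a nonconstant periodic orbit and the joint degree distribution does not converge. Every limit law of type $\beta$ has tails $\asymp K^{-1/\bar q_\beta}$ in both layers. For at least one type, $1/\bar q_\beta$ is strictly larger than the value $1/q_\beta^*$ predicted by the consistency equations.}

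By Result 4, neither the three types nor the two slots can be reduced for positive connectivity. A single slot is a case of common weights.

The failure of the ansatz also survives perturbations that destroy the rank-one form. Take a small closed neighbourhood of $D$, and remove the states whose direction $z$ lies in a small open repelling ellipse around $z^*$. The flow (\ref{eq:flow}) enters the remaining set strictly and has no equilibrium there. Both properties persist under small changes of all entries of $\sigma$. By (S3), the ansatz fails with positive probability on an open set of connectivities.

\subsubsection{Networks with arbitrary dynamics}

Competition equations can contain arbitrary dynamics \cite{Smale,KV}, and we now show that the same holds here. Let $f$ be a smooth vector field on a closed manifold $\mathcal{M}$, that is, a compact manifold without boundary.

We use the persistence theorem of Refs.~\cite{Fenichel71,HPS}. A closed $C^2$ invariant manifold that attracts in the normal directions sufficiently fast, compared with the rates along it, survives $C^2$-small perturbations. The new manifold has the same properties, and the induced field changes little in $C^1$. We make finitely many such perturbations, each chosen after the previous ones.

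\paragraph*{Approximation of the field:} embed $\mathcal{M}$ in the interior of a compact box in $(0,\infty)^d$. Extend $f$ to the box with strong normal attraction to $\mathcal{M}$, and write the extension as $du_i/ds=u_if_i(u)$.

The functions $1/(1+\phi\cdot u)$, with $\phi$ a positive vector, span a dense subspace of $C^2$ on the box. Indeed, the closure of their span contains their derivatives with respect to $\phi$ at $\phi=0$, hence all polynomials. So we may assume that
\beq
f_i(u)=\sum_j\frac{c_{ij}}{1+\phi_j\cdot u},
\eeq
with finitely many terms and real coefficients. Choose $R>0$ with $R\phi_{j,i}>c_{ij}$ for all $i,j$, and set
\beq
f_i^+=\sum_j\frac{R\phi_{j,i}}{1+\phi_j\cdot u},\qquad f_i^-=f_i^+-f_i.
\eeq
Both have positive coefficients. Fix a constant $A$ larger than every $2f_i^-$ on the box, and consider
\begin{align}
\frac{du_i}{ds}&=\delta\,u_i\left[f_i^+(u)-A+A/y_i\right],\nonumber\\
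\frac{dy_i}{ds}&=1-y_i+y_if_i^-(u)/A.\label{eq:slow}
\end{align}
At $\delta=0$, the graph $1/y_i=1-f_i^-/A$ consists of equilibria and attracts at rate at least $1/2$. By Fenichel's theorem \cite{Fenichel79}, for small $\delta>0$ it continues to an attracting, locally invariant graph. On this graph $du_i/ds=\delta[u_if_i(u)+O(\delta)]$, with the error measured in $C^2$. Hence (\ref{eq:slow}) has a normally attracting copy of $\mathcal{M}$, on which the field divided by $\delta$ is close to $f$. We fix such a $\delta<1/A$.

\paragraph*{Realisation by a network:} the system (\ref{eq:slow}) has the form (\ref{eq:score}), with
\begin{align}
B&=0,\quad q=(1-\delta A)+\delta f_i^++\delta A/y_i&&\text{for }u_i,\nonumber\\
B&=1,\quad q=f_i^-/A&&\text{for }y_i.\label{eq:target}
\end{align}
For the moment we allow zero weights and affinities. We also leave the frequencies $p_\alpha$ unnormalised, since a common factor can be moved into the weights. Every node brings one link, and its score counts, with weight $1$, only its links in that same layer. There are four groups of types:
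\begin{itemize}
\item $d$ types with scores $u_i$, which count layer $1$ and have a small frequency $\zeta$;
\item $d$ types with scores $y_i$, which count layer $2$ and have frequency $1$;
\item for each layer, a reference type of frequency $1$, which can be drawn only in that layer and counts the other one;
\item source types, which are never drawn.
\end{itemize}
The first three groups send their initial link to the reference type of its layer, whose score is unaffected. The scores of the last two groups relax at unit rate to constants, equal to $1$ for the reference types. They only add attracting normal directions.

Consider a source of frequency $p$, with affinity $\phi_0$ for the reference type of its layer and affinities $\phi,\psi$ for the first two groups. If its link is in layer $1$, it adds
\beq
\frac{p\,\phi_i}{\phi_0+\phi\cdot u+\psi\cdot y}
\eeq
to the rate $q$ of each $u_i$, and nothing to the other rates. If its link is in layer $2$, it adds the same expression with numerator $p\,\psi_i$ to the rate of each $y_i$.

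For each $j$, take a source in layer $1$ with $p=\delta R$, $\phi_0=1$, $\phi=\phi_j$ and $\psi=0$. Together these produce all the terms $\delta f_i^+$ exactly.

Every other term in (\ref{eq:target}) belongs to a single beneficiary type and has the form $c/\Lambda$ with $c>0$. The denominator $\Lambda$ is $1$, $y_i$ or $1+\phi_j\cdot u$, and it involves only types that do not count the layer of the beneficiary. Take a source in that layer, with frequency $c/\zeta$, the affinities appearing in $\Lambda$, and affinity $\zeta$ for the beneficiary. It adds $c/(\Lambda+O(\zeta))$ to the rate of the beneficiary, and nothing to the other rates.

As $\zeta\to0$ we recover (\ref{eq:slow}) in $C^2$. Fix a small $\zeta$, and finally replace all zero weights and affinities by a sufficiently small positive number. The attracting manifold persists. Its orbits lift to $D$ by (\ref{eq:lift}), so its points are attainable and (S3) applies.

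\result{6}{Let $f$ be a smooth vector field on a closed manifold $\mathcal{M}$, and fix a $C^1$ neighbourhood of $f$. There is a two-layer network model, with finitely many types and positive connectivity of rank one, whose flow (\ref{eq:score}) has an attractor diffeomorphic to $\mathcal{M}$. After a constant rescaling of time, the field on this attractor belongs to the given neighbourhood. From any seed, $U(t)$ converges to the attractor with positive probability.}

For example, take a field on the circle with $n$ hyperbolic sinks. The resulting network has at least $n$ limiting degree distributions, each reached with positive probability. Their vectors of exponents are distinct, because $q_\beta=1-B_\beta/u_\beta$ determines $u$. A transitive Anosov flow gives instead, by structural stability, a chaotic attractor without equilibria. We do not claim that a single realisation explores all of it.

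\section{Discussion}

The prediction of Ref.~\cite{DF} has two parts, and they have different ranges of validity. The universality of the tail across layers and orders holds for every finite irreducible model, whatever its long-time behaviour. The value of the exponent is given by the consistency equations when the network converges, but these equations may have many solutions, and even a unique solution may never be approached. On a periodic orbit, the leading eigenvalue of the quality matrix must be replaced by its leading Floquet exponent.

For connectivity of rank one, the origin of this behaviour is explicit. If all types weigh the layers in the same way, the flow descends a convex function, as it does for a single layer. If they weigh the layers differently, one type can take links that matter to a rival while gaining almost nothing from them. Competition is then no longer reciprocal.

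Our results concern finitely many types and slots, so they say nothing about condensation. The tail estimates require irreducible quality matrices, and they refer to the limit $t\to\infty$ taken before $K\to\infty$. We have also not shown that the cycle in Result 5 is unique.

Di Lauro and Ferretti suggested comparing tails across layers as a test of preferential attachment. Result 2 supports this test even for networks that are not stationary. By contrast, different exponents in two realisations, or a degree distribution that keeps changing, are compatible with linear preferential attachment with fixed parameters.

\end{document}
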